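\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{{\varepsilon}}
\def\TV{{\rm TV}}
\def\sT{{\sf T}}
\def\bA{{\boldsymbol A}}
\def\bB{{\boldsymbol B}}
\def\bD{{\boldsymbol D}}
\def\bM{{\boldsymbol M}}
\def\bR{{\boldsymbol R}}
\def\bY{{\boldsymbol Y}}
\def\bx{{\boldsymbol x}}
\def\bdelta{{\boldsymbol \delta}}
\def\bone{{\boldsymbol 1}}
\def\id{{\mathbf I}}
\def\J{{\mathbf J}}

\title{A Short Proof of the Statistical Threshold for Motif Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A copy of a graph $H_n$ (a `motif') is planted at a random location in an Erd\H{o}s-R\'enyi graph with $n$ vertices and edge probability $q_0$. Javadi and Montanari showed that a small motif is detectable or not according to whether its maximum density is above or below $\log n/\log(1/q_0)$.

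We prove this theorem, under weaker hypotheses, in a few lines. The impossibility half takes the Cauchy-Schwarz inequality, one union bound and the binomial theorem. The original statement has a supplementary clause on sparse motifs with $o(\sqrt n)$ vertices. We show that this clause is false, and derive from the same union bound a corrected condition that is optimal up to a constant factor.

We also give short proofs of three related results: the lower bound of Elimelech and Huleihel for large motifs, the failure of a semidefinite programming (SDP) relaxation, and the threshold for multiple planted copies.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A `motif' is a small pattern of connections that occurs in a network more often than chance would explain \cite{milo}. Javadi and Montanari \cite{JM} modeled the search for a motif as a hypothesis testing problem, and identified the feature of the motif that decides whether the problem can be solved. Our purpose is to prove their theorem as simply as possible.

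\begin{definition}
Let $\P_{0,n}$, $\P_{1,n}$ be laws on graphs with vertex set $[n]$. The risk of a $\{0,1\}$-valued test $T$ is $\P_{0,n}(T=1)+\P_{1,n}(T=0)$. The laws are \emph{strongly distinguishable} if some sequence of tests has risk tending to $0$, and \emph{weakly distinguishable} if some sequence of tests has risk with $\limsup$ smaller than $1$.
\end{definition}

Fix $q_0\in(0,1)$, and let $H_n$ be a graph with at least one edge and at most $n$ vertices. A \emph{labeling} is an injection $\varphi:V(H_n)\to[n]$. Under $\P_{0,n}$, each pair of vertices is an edge independently with probability $q_0$. Under $\P_{1,n}$, we add to such a graph the edges $\varphi(E(H_n))$, where $\varphi$ is an independent uniformly random labeling. The \emph{maximum density} of a graph $H$ is
\begin{align}
d(H)\equiv\max_{F\subseteq H}\frac{e(F)}{v(F)}\,.
\end{align}
The main result of \cite{JM} (Theorems 1 and 2 there) makes three statements about motifs with $v(H_n)=o(n)$.
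\begin{itemize}
\item[(I)] The laws are strongly distinguishable if $\displaystyle\liminf_{n\to\infty}\frac{d(H_n)\log(1/q_0)}{\log n}>1$.
\item[(II)] They are not weakly distinguishable if $\displaystyle\limsup_{n\to\infty}\frac{d(H_n)\log(1/q_0)+(5/2)\log v(H_n)}{\log n}<1$.
\item[(III)] They are not weakly distinguishable if $d(H_n)=o(\log v(H_n))$ and $v(H_n)=o(\sqrt n)$.
\end{itemize}
Statements (I) and (II) locate the threshold when $v(H_n)=n^{o(1)}$. Statement (I) is a first moment bound, and the work lies in (II). With $k=v(H_n)$ and $d=d(H_n)$, our proof of (II) is the chain
\begin{align}
\label{eq:chain}
1+4\|\P_{0,n}-\P_{1,n}\|_{\TV}^2\;\le\;\E\, q_0^{-e(I)}\;\le\sum_{S\subseteq V(H_n)}\Big(\frac kn\Big)^{|S|}q_0^{-d|S|}\;=\;\Big(1+\frac{k\,q_0^{-d}}{n}\Big)^{k}.
\end{align}
Here $I$ is the intersection of two independent random copies of $H_n$, and the middle step is a union bound over the vertex set of $I$.

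The paper contains the following results.
\begin{enumerate}
\item Section \ref{sec:Statistical} establishes (I) and (II) under weaker hypotheses. We do not prove (III) as stated, because \emph{it is false}: an unbalanced complete bipartite graph is a counterexample. We prove it whenever $q_0^{-d}=O(d\log n)$, and show that this restriction cannot be relaxed. The same section treats motifs with more than $\sqrt n$ vertices.
\item Section \ref{sec:SDP} shows that the SDP test of \cite{JM} fails in a range twice as large as the one given there, by means of a simpler feasible point.
\item Section \ref{sec:multiple} reduces the case of several planted copies to that of one copy. In the range covered by \cite{JM}, this closes the gap between their upper and lower bounds.
\end{enumerate}
The proofs are in the appendices and use no result of \cite{JM}. A reader who wants only (I) and (II) needs Lemma \ref{lemma:main} and the two short proofs that follow it. We do not revisit the spectral algorithm of \cite{JM}.

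\subsection{Related work}

The proof of (II) in \cite{JM} applies Chebyshev's inequality to the number of copies of $H_n$. It counts pairs of labelings by the size of their overlap, expands the factorials by Stirling's formula, and optimizes the resulting exponent over the overlap size. This takes several pages. The coefficient $5/2$ comes from bounding a sum by $v(H_n)$ times its largest term.

The closest later work is by Elimelech and Huleihel \cite{EH}. They expand the likelihood ratio in Fourier characters indexed by subgraphs, and estimate the probability that a random copy of the motif contains each subgraph. High and low densities are handled separately. For $d(H_n)=\Omega(\log v(H_n))$ their condition (restated in \cite[Theorem 1]{EH2}) amounts to (II) with $2$ in place of $5/2$, so that improvement is theirs. For $d(H_n)=o(\log v(H_n))$ they prove impossibility when the number of edges and the squared maximum degree are at most $n^{1-\eps}$, using vertex covers and a decomposition of the motif. Theorems \ref{thm:lower}(a) and \ref{thm:large} below recover these two bounds with no Fourier expansion, no decomposition and no sum over isomorphism types. The paper \cite{EH} also covers edge probabilities that vary with $n$, which we do not consider.

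The ingredients of \eqref{eq:chain} are standard. The first inequality is the usual starting point in combinatorial testing \cite{ABDL,EH}. Bounding common edges through common vertices is the classical calculation for planted cliques and dense subgraphs \cite{AV}, and it is also the first step in \cite{JM}. Replacing the law of an overlap by containment probabilities is the viewpoint of spread and vertex-spread measures \cite{MNSZ,PSSS}. Our contribution to (II) is only to notice that, used together, they leave nothing to estimate. For large motifs we use spanning star forests. Counting copies through such spanning subgraphs goes back to Alon \cite{Alon}, and Yu, Zadik and Zhang \cite{YZZ} showed that stars govern constant-degree tests in the present model.

Planted bipartite graphs were studied in \cite{RHS,CK}, and planted stars in \cite{NPW}. Our counterexample relies on a phenomenon familiar from that literature, namely that an unbalanced bipartite graph shows up in the degrees into its small side. We have not seen it noted that this contradicts (III). Thresholds for several disjoint planted cliques are obtained, at polynomial order, in \cite{CPR}.

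\subsection{Notations}

We write $v(H)$, $e(H)$ and $\Delta(H)$ for the number of vertices, the number of edges and the maximum degree of $H$. Its adjacency matrix is $\bA_H$, with largest eigenvalue $\lambda_1(\bA_H)$. We denote by $\id$, $\J$ and $\bone$ the identity matrix, the all-ones matrix and the all-ones vector, and we set $(n)_t=n(n-1)\cdots(n-t+1)$.

The smallest risk of a test equals $1-\|\P_{0,n}-\P_{1,n}\|_{\TV}$. Hence the laws are not weakly distinguishable if this distance tends to zero. In the appendices we drop indices and write $H$, $q$, $\P_0$, $\P_1$, together with $k=v(H)$, $d=d(H)$ and $\Delta=\Delta(H)$. Note that $d\ge1/2$, since $H$ has an edge.

\section{Statistical limits}
\label{sec:Statistical}

We begin with the positive result, which contains (I).

\begin{theorem}
\label{thm:upper}
If $n\,q_0^{d(H_n)}\to0$, then $\P_{0,n}$ and $\P_{1,n}$ are strongly distinguishable.
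\end{theorem}

The next theorem is the converse. Part (a) contains (II), and part (b) replaces (III).

\begin{theorem}
\label{thm:lower}
Write $k=v(H_n)$ and $d=d(H_n)$.
\begin{itemize}
\item[(a)] For every $n$,
\begin{align}
4\|\P_{0,n}-\P_{1,n}\|_{\TV}^2\le\exp\big(k^2q_0^{-d}/n\big)-1\,.
\end{align}
In particular, the laws are not weakly distinguishable if $k^2q_0^{-d}=o(n)$.
\item[(b)] There is a constant $c=c(q_0)>0$ such that $\|\P_{0,n}-\P_{1,n}\|_{\TV}\to0$ whenever $d=o(\log n)$ and, for all large $n$,
\begin{align}
\label{eq:sparse}
k^2q_0^{-d}\le c\,n\,d\log n\,.
\end{align}
\end{itemize}
\end{theorem}

\begin{remark}
The hypothesis of (II) says that $k^{5/2}q_0^{-d}\le n^{1-\eps}$ for some $\eps>0$ and all large $n$, so part (a) applies. The hypotheses of (III) give $d=o(\log n)$ and $k^2=o(n)$, so part (b) applies as soon as $q_0^{-d}=O(d\log n)$. This includes every motif with $d\le\log\log n/\log(1/q_0)+O(1)$.
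\end{remark}

The following family of motifs marks the limits of Theorem \ref{thm:lower}.

\begin{theorem}
\label{thm:bipartite}
Fix $\beta\in(0,1)$. Let $r=r(n)$ be an integer with $1\le r\le\beta\log n/\log(1/q_0)$, and let $H_n$ be the complete bipartite graph $K_{r,s}$ with
\begin{align}
\label{eq:s}
s=\bigg\lceil\frac{\sqrt{32\,n\,q_0^{r}\,r\log n}}{1-q_0}\bigg\rceil\,.
\end{align}
Then $\P_{0,n}$ and $\P_{1,n}$ are strongly distinguishable.
\end{theorem}

In Appendix \ref{sec:examples} we deduce that (III) is false, that \eqref{eq:sparse} is optimal up to the value of $c$, and that the exponent of $k$ in part (a) cannot be lowered. To do better one must use more information about the motif than $k$ and $d$.

\begin{theorem}
\label{thm:large}
Write $z=q_0^{-d(H_n)}$. For every $n$,
\begin{align}
4\|\P_{0,n}-\P_{1,n}\|_{\TV}^2\le\exp\bigg\{\Big(\frac{6z\,e(H_n)}{n}\Big)^2\exp\Big(\frac{3z\,\Delta(H_n)^2}{n}\Big)\bigg\}-1\,.
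\end{align}
In particular, the laws are not weakly distinguishable if $d(H_n)=o(\log n)$ and both $e(H_n)$ and $\Delta(H_n)^2$ are at most $n^{1-\eps}$, for some fixed $\eps>0$.
\end{theorem}

\begin{remark}
In \cite{EH} each planted edge is present with a probability $p\in(q_0,1]$. The likelihood ratio of one edge then has second moment $\rho=p^2/q_0+(1-p)^2/(1-q_0)$ instead of $1/q_0$. For fixed $p$, Theorems \ref{thm:lower} and \ref{thm:large} hold with $\rho$ in place of $1/q_0$, by the same proofs.
\end{remark}

\section{SDP relaxation}
\label{sec:SDP}

Let $G$ have vertex set $[n]$ and $H$ have vertex set $[k]$. The relaxation of quadratic assignment used in \cite{JM}, following \cite{ZKRW}, has a matrix variable $\bY$ indexed by pairs $ai\in[n]\times[k]$:
\begin{align}
\label{eq:SDP}
\begin{array}{ll}
\mbox{maximize} & {\sf Tr}\big((\bA_G\otimes\bA_H)\bY\big)\\[2pt]
\mbox{subject to} & \bY\succeq0,\qquad 0\le Y_{ai,bj}\le1,\qquad {\sf Tr}(\bY\J)=k^2,\\[2pt]
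& \sum_a Y_{ai,ai}=1\ \mbox{ for all } i,\qquad \sum_i Y_{ai,ai}\le1\ \mbox{ for all } a.
\end{array}
\end{align}
Call its value ${\sf SDP}(G;H)$. The associated test rejects the null hypothesis when ${\sf SDP}(G;H)\ge2e(H)$.

\begin{theorem}
\label{thm:SDP}
Assume $v(H_n)=o(n)$ and
\begin{align}
\label{eq:SDPcond}
\limsup_{n\to\infty}\frac{\lambda_1(\bA_{H_n})}{\sqrt n}<\frac12\sqrt{\frac{q_0}{1-q_0}}\,.
\end{align}
Then $\P_{0,n}\{{\sf SDP}(G_n;H_n)\ge2e(H_n)\}\to1$.
\end{theorem}

Theorem 5 of \cite{JM} is this statement with $1/4$ in place of $1/2$.

\section{Multiple planted subgraphs}
\label{sec:multiple}

In this section $\P_{1,n}$ is obtained by adding $m_n$ copies of $H_n$, with independent uniform labelings, to a graph drawn from $\P_{0,n}$.

\begin{theorem}
\label{thm:multlower}
For each $\eps>0$ there is a constant $C=C(q_0,\eps)$ such that, if
\begin{align}
\label{eq:multcond}
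q_0^{-d(H_n)}\max\big(e(H_n),\Delta(H_n)^2\big)\le n^{1-\eps}\,,
\end{align}
then $\|\P_{0,n}-\P_{1,n}\|_{\TV}\le C\,m_ne(H_n)/n$.
\end{theorem}

The converse is Theorem 7 of \cite{JM}. We include a short proof for completeness.

\begin{theorem}
\label{thm:multupper}
If $m_ne(H_n)/n\to\infty$, or if $n\,q_0^{d(H_n)}\to0$, then $\P_{0,n}$ and $\P_{1,n}$ are strongly distinguishable.
\end{theorem}

\begin{remark}
Theorem 6 of \cite{JM} assumes that $q_0^{-d(H_n)}v(H_n)^{5/2}$ and $m_nv(H_n)^{5/2}$ are both at most $n^{1-\eps}$. The first assumption implies \eqref{eq:multcond} and the second implies $m_ne(H_n)=o(n)$, so Theorem \ref{thm:multlower} contains that result. Under \eqref{eq:multcond}, the two theorems above place the threshold at $m_ne(H_n)=\Theta(n)$.
\end{remark}

\appendix

\section{Examples: Statistical limits}
\label{sec:examples}

Let $H=K_{r,s}$ be as in Theorem \ref{thm:bipartite}, so that $H$ is detectable. Every edge meets the side of size $s$, whose vertices have degree $r$. Hence $rs/(r+s)\le d\le r$. Since $s\ge n^{(1-\beta)/2}$ and $r=O(\log n)$, we have $d=r-o(1)$ and $k=(1+o(1))s$. By \eqref{eq:s},
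\begin{align}
\label{eq:tight}
k^2q^{-d}=\Big(\frac{32}{(1-q)^2}+o(1)\Big)\,n\,d\log n\,.
\end{align}

\begin{example}[Statement (III) is false]
Take $r=\lceil2\log\log n/\log(1/q)\rceil$. Then $k=n^{1/2+o(1)}$ and $d=O(\log\log n)=o(\log k)$. Further, $q^r\le(\log n)^{-2}$ gives $k^2=O(n\log\log n/\log n)=o(n)$. Both hypotheses of (III) hold, yet the laws are strongly distinguishable. The same happens for every sequence $r=o(\log n)$ with $q^{-r}/(r\log n)\to\infty$.

The faulty step in \cite{JM} is in the proof of Lemma C.2, where the exponent $f(u^*)$ is asserted to diverge. The bound available for it is $\log(n/k^2)-d\log(1/q)-O(1)$, which the hypotheses of (III) do not control.
\end{example}

\begin{example}[Theorem \ref{thm:lower} is tight]
For any sequence $r=o(\log n)$, Eq.~\eqref{eq:tight} shows that Theorem \ref{thm:lower}(b) fails when $c>32/(1-q)^2$. For $r=\lfloor\beta\log n/\log(1/q)\rfloor$ we get $k=n^{(1-\beta)/2+o(1)}$ and $k^2q^{-d}=n^{1+o(1)}$. Hence the coefficient $5/2$ in (II) cannot be replaced by any number smaller than $2$.
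\end{example}

\section{Proofs: Statistical limits}

Let $\varphi,\psi$ be independent uniform labelings. Let $I$ be the subgraph of $H$ that consists of the edges $f$ with $\psi(f)\in\varphi(E(H))$, together with their endpoints. For $S\subseteq V(H)$, let $e(S)$ be the number of edges of $H$ inside $S$.

\begin{lemma}
\label{lemma:main}
We have
\begin{align}
\label{eq:main}
4\|\P_0-\P_1\|_{\TV}^2\;\le\;\E\,q^{-e(I)}-1\;\le\sum_{S\subseteq V(H):\;e(S)\ge1}\Big(\frac kn\Big)^{|S|}q^{-e(S)}\,.
\end{align}
\end{lemma}

\begin{proof}
Given $\varphi$, the planted law is $\P_0$ conditioned on the event $\varphi(E(H))\subseteq E(G)$, which has probability $q^{e(H)}$. So the likelihood ratio is $L(G)=q^{-e(H)}\,\P_\varphi\{\varphi(E(H))\subseteq E(G)\}$. The two copies given by $\varphi$ and $\psi$ have $2e(H)-e(I)$ edges in all, whence $\E_0L^2=\E\,q^{-e(I)}$. By Cauchy-Schwarz, $4\|\P_0-\P_1\|_{\TV}^2=(\E_0|L-1|)^2\le\E_0L^2-1$.

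If $I$ is empty, then $q^{-e(I)}-1=0$. Otherwise $V(I)$ is some set $S$ with $1\le e(I)\le e(S)$. The event $V(I)=S$ requires $\psi(S)\subseteq\varphi(V(H))$, which has probability $(k)_{|S|}/(n)_{|S|}\le(k/n)^{|S|}$. Summing over $S$ gives the second inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

As in \cite{JM}, choose $F\subseteq H$ with $e(F)=d\,v(F)$, and reject the null hypothesis if $G$ contains a copy of $F$. Under $\P_1$ this always happens. Under $\P_0$ it has probability at most $n^{v(F)}q^{e(F)}=(nq^d)^{v(F)}\to0$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}[Proof of part (a)]
Put $\theta=kq^{-d}/n$. Since $e(S)\le d|S|$, the right-hand side of \eqref{eq:main} is at most
\begin{align*}
\sum_{S\ne\emptyset}\theta^{|S|}=(1+\theta)^k-1\le\exp(k\theta)-1\,. \qquad\qedhere
\end{align*}
\end{proof}

This completes the proof of statements (I) and (II).

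\begin{proof}[Proof of part (b)]
We bound the same sum, now grouping the sets $S$ by a maximal matching of the edges inside $S$. If this matching has $j\ge1$ edges, its $2j$ endpoints meet every edge inside $S$. Hence $e(S)\le x_j|S|$, where $x_j=\min(d,2j)$. Put $\theta_j=kq^{-x_j}/n\le\theta$. There are at most $e(H)^j$ matchings with $j$ edges. Summing over all sets $S$ that contain the endpoints of a given matching, we get
\begin{align}
\label{eq:matching}
4\|\P_0-\P_1\|_{\TV}^2\le\sum_{j\ge1}e(H)^j\,\theta_j^{2j}(1+\theta_j)^k\le\sum_{j\ge1}\Big[e(H)\,\theta^2\exp(k\theta_j/j)\Big]^j\,.
\end{align}
The function $g(x)=q^{-x}/x$ is positive and continuous on $[1/2,\infty)$, and eventually increasing. So there is $K=K(q)$ such that $g(x)\le Kg(x')$ whenever $1/2\le x\le x'$. Take $c=1/(8K)$. Using $j\ge x_j/2$ and \eqref{eq:sparse},
\begin{align*}
\frac{k\theta_j}{j}\le\frac{2k^2}{n}\,g(x_j)\le\frac{2Kk^2}{n}\,g(d)\le\frac14\log n\,.
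\end{align*}
The hypotheses also give $q^{-d}=n^{o(1)}$ and $k\le n^{1/2+o(1)}$, so that $e(H)\theta^2\le dk^3q^{-2d}/n^2\le n^{-1/2+o(1)}$. Each bracket in \eqref{eq:matching} is therefore at most $n^{-1/4+o(1)}$, uniformly in $j$, and the series tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bipartite}}

For a set $R$ of $r$ vertices, let $X_R$ be the number of vertices outside $R$ that are adjacent to all of $R$. Put $\mu=(n-r)q^r$ and $t=(1-q)s/2$, and reject the null hypothesis if $\max_RX_R\ge\mu+t$. By \eqref{eq:s}, we have $t^2\ge8\mu r\log n$ and $t\ge n^{(1-\beta)/2}$.

Under $\P_0$, each $X_R$ is binomial with mean $\mu$. By Bernstein's inequality, for large $n$,
\begin{align*}
\P_0\{X_R\ge\mu+t\}\le\exp\Big(-\frac{t^2}{2\mu+2t/3}\Big)\le\exp\Big(-\min\Big(\frac{t^2}{4\mu},\frac{3t}{4}\Big)\Big)\le n^{-2r}\,.
\end{align*}
There are at most $n^r$ sets $R$, so the test rejects with probability at most $n^{-r}$.

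Under $\P_1$, condition on the labeling and let $R$ be the image of the side of size $r$. Then $X_R-s$ is ${\rm Binomial}(n-r-s,q^r)$. Thus $X_R$ has mean $\mu+s(1-q^r)\ge\mu+2t$ and variance at most $\mu$. By Chebyshev's inequality, the test fails to reject with probability at most $\mu/t^2\to0$. \qed

\subsection{Proof of Theorem \ref{thm:large}}

Since $q^{-e(I)}\le z^{v(I)}$, the theorem follows from the first inequality in \eqref{eq:main} and the next lemma with $y=z$. The proof is again a union bound, taken over a spanning star forest of $I$ instead of its vertex set.

\begin{lemma}
\label{lemma:stars}
For every $y>0$,
\begin{align*}
\E\,y^{v(I)}\le\exp\big\{(6y\,e(H)/n)^2\exp(3y\Delta^2/n)\big\}\,.
\end{align*}
\end{lemma}

\begin{proof}
Take an inclusion-minimal set of edges of $I$ that covers $V(I)$. Each of its edges has an endpoint lying in no other, so it is a vertex-disjoint union of stars. Hence
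\begin{align}
\label{eq:forest}
\E\,y^{v(I)}\le\sum_Fy^{v(F)}\,\P\{F\subseteq I\}\,,
\end{align}
where $F$ ranges over vertex-disjoint unions of stars in $H$, each star having at least one edge. The empty union is included.

Let $s_t=\sum_{i\in V(H)}(\deg(i))_t\le2e(H)\Delta^{t-1}$. A star with $t$ edges has $s_t$ embeddings in $H$, and $H$ contains at most $s_t/t!$ such stars. The restriction of $\psi$ to $V(F)$ is uniform among $(n)_{v(F)}\ge(n!)^{v(F)/n}\ge(n/3)^{v(F)}$ injections. For $F\subseteq I$, it must embed each star of $F$ in the copy $\varphi(H)$. So the term of $F$ in \eqref{eq:forest} is at most the product over its stars of the weights $w_t=s_t(3y/n)^{t+1}$, where $t$ is the number of edges of the star. Summing over all sets of stars, disjoint or not, gives
\begin{align*}
\log\E\,y^{v(I)}\le\sum_{t\ge1}\frac{s_t}{t!}\log(1+w_t)\le\sum_{t\ge1}\frac{s_t^2}{t!}\Big(\frac{3y}{n}\Big)^{t+1}\le\Big(\frac{6y\,e(H)}{n}\Big)^2\sum_{t\ge1}\frac{(3y\Delta^2/n)^{t-1}}{t!}\,.
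\end{align*}
The last sum is at most $\exp(3y\Delta^2/n)$.
\end{proof}

\section{Proofs: SDP relaxation}

\subsection{Proof of Theorem \ref{thm:SDP}}

Let $G\sim\P_0$ and $\bB=\bA_G-q\J$. We use two standard facts, which hold with probability tending to one. All degrees of $G$ are $(1+o(1))qn$, by Hoeffding's inequality. The operator norm of $\bA_G-\E\bA_G$, and hence that of $\bB$, is $(2+o(1))\sqrt{q(1-q)n}$ \cite{FK}.

Let $\bdelta=\bA_G\bone$ be the degree vector, and put $\bD={\rm diag}(\bdelta)$, $W=2e(G)$ and $\bR=\bdelta\bdelta^{\sT}/W$. As is common in integrality gap constructions, we assemble a feasible point from local distributions:
\begin{align*}
W\bY=\bD\otimes\id+\bA_G\otimes\bA_H+\bR\otimes(\J-\id-\bA_H)\,.
\end{align*}
For fixed $i,j\in[k]$, the array $(Y_{ai,bj})_{a,b}$ equals $\bD/W$ if $i=j$, equals $\bA_G/W$ if $(i,j)\in E(H)$, and equals $\bR/W$ otherwise. Each of these is a probability distribution on $[n]^2$, and the first is supported on the diagonal. Therefore $0\le Y_{ai,bj}\le1$, ${\sf Tr}(\bY\J)=k^2$ and $\sum_aY_{ai,ai}=1$. Further, $\sum_iY_{ai,ai}=k\delta_a/W=(1+o(1))k/n\le1$. Each ordered pair of adjacent vertices of $H$ contributes $1$ to the objective, whose value is thus $2e(H)$.

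It remains to check that $\bY\succeq0$. We have
\begin{align*}
W\bY=\bR\otimes\J+(\bD-\bR)\otimes\id+(\bA_G-\bR)\otimes\bA_H\,,
\end{align*}
and the first term is positive semidefinite. Diagonalizing $\bA_H$, it suffices to show that $\bM=\bD-\bR+\lambda(\bA_G-\bR)\succeq0$ whenever $|\lambda|\le\lambda_1\equiv\lambda_1(\bA_H)$. Since $\bM\bone=0$, we need only consider unit vectors $\bx\perp\bone$. For these $\bA_G\bx=\bB\bx$, so $\bx^{\sT}\bR\bx=(\bone^{\sT}\bB\bx)^2/W\le n\|\bB\|^2/W=O(1)$. Hence
\begin{align*}
\bx^{\sT}\bM\bx\ge\min_a\delta_a-\lambda_1\|\bB\|-O(1+\lambda_1)=(1+o(1))qn-(2+o(1))\lambda_1\sqrt{q(1-q)n}\,,
\end{align*}
which is positive for large $n$ by \eqref{eq:SDPcond}. \qed

\section{Proofs: Multiple planted subgraphs}

\subsection{Proof of Theorem \ref{thm:multlower}}

We use a hybrid argument. Let $\P^{(l)}$ be the law with $l$ planted copies. Adding one more random copy is a Markov kernel, so it cannot increase total variation distance. Therefore $\|\P^{(l+1)}-\P^{(l)}\|_{\TV}\le\|\P^{(1)}-\P^{(0)}\|_{\TV}$ for all $l$. By the triangle inequality, it is enough to treat $m_n=1$.

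Put $u=\lceil2/\eps\rceil$ and $y=n^\eps q^{-d}$. If $v(I)\le u$, then $q^{-e(I)}\le q^{-u^2}$. If $v(I)>u$, then $q^{-e(I)}\le(n^{-\eps}y)^{v(I)}\le n^{-2}y^{v(I)}$. Also, $I$ is non-empty with probability at most $\E\,e(I)=e(H)^2/\binom n2$. Hence
\begin{align*}
\E\,q^{-e(I)}-1\le q^{-u^2}\,\frac{e(H)^2}{\binom n2}+\frac{\E\,y^{v(I)}}{n^2}\,.
\end{align*}
By \eqref{eq:multcond}, both $y\,e(H)$ and $y\Delta^2$ are at most $n$, so Lemma \ref{lemma:stars} bounds $\E\,y^{v(I)}$ by an absolute constant. The right-hand side is thus $O(e(H)^2/n^2)$, and Lemma \ref{lemma:main} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:multupper}}

If $nq^d\to0$, the proof of Theorem \ref{thm:upper} applies unchanged. Assume then that $m_ne(H)/n\to\infty$. Put $m=\min(m_n,\lceil n^{3/2}/e(H)\rceil)$ and $N=m\,e(H)$, so that $N/n\to\infty$ and $(m-1)e(H)\le n^{3/2}$.

Let $M$ be the number of distinct planted edges. It is at least $N$ minus the total size of the pairwise edge intersections of the first $m$ copies. This total has mean $\binom m2e(H)^2/\binom n2=o(N)$, so $M\ge N/2$ with high probability by Markov's inequality. Given the labelings, $e(G)$ has mean $q\binom n2+(1-q)M$ and variance at most $n^2$. The same holds under $\P_0$ with $M=0$. By Chebyshev's inequality, the test that rejects when $e(G)\ge q\binom n2+(1-q)N/4$ has vanishing risk. \qed

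\end{document}
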